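\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}
\usepackage{hyperref}

\spnewtheorem{thm}[theorem]{Theorem}{\bfseries}{\itshape}
\spnewtheorem{lem}[theorem]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{dfn}[theorem]{Definition}{\bfseries}{\rmfamily}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bag}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathbf{c}}
\newcommand{\budget}{\overline{b}}
\newcommand{\rsols}{\mathcal{R}}
\newcommand{\family}{\mathcal{F}}
\newcommand{\st}[1]{\mathbf{#1}}
\DeclareMathOperator{\cc}{cc}
\newcommand{\ST}{\textsc{Steiner Tree}\xspace}
\newcommand{\CDS}{\textsc{Connected Dominating Set}\xspace}
\newcommand{\CVC}{\textsc{Connected Vertex Cover}\xspace}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}\xspace}
\newcommand{\SAT}{\textsc{Satisfiability}\xspace}

\begin{document}
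\title{Short Proofs of the Tight Bounds for Connectivity Problems
Parameterized by Modular-Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs for Connectivity Problems and Modular-Treewidth}
\institute{}
\maketitle

\begin{abstract}
Hegerfeld and Kratsch (WG 2023) gave algorithms with matching conditional
lower bounds for four connectivity problems parameterized by
modular-treewidth. We give short, self-contained proofs of their results.
With a decomposition of width $k$, the randomized running times are
\begin{itemize}
\item $3^k n^{\Oh(1)}$ for \ST,
\item $4^k n^{\Oh(1)}$ for \CDS,
\item $5^k n^{\Oh(1)}$ for \CVC and \FVS.
\end{itemize}
Each algorithm is one table of vertex and edge weights, evaluated by the
textbook sum-product procedure. For \FVS, previously by far the most involved
case, a single identity modulo two replaces all problem-specific dynamic
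programming, and it also handles vertex costs. The two lower bounds with base
$5$ come from one construction, whose path gadgets have $12$ and $8$ vertices.
This construction needs only the primal pathwidth SETH, a weaker assumption
than the Strong Exponential-Time Hypothesis (SETH).

\keywords{connectivity \and modular-treewidth \and cut and count \and
lower bounds}
\end{abstract}

\section{Introduction}

The cut-and-count-technique of Cygan et al.~\cite{CyganNPPRW22} solves many
problems with a connectivity or acyclicity constraint in single-exponential
time on graphs of small treewidth. \emph{Modular-treewidth} extends treewidth
to dense graphs by charging only for the prime quotient graphs of the modular
decomposition. Hegerfeld and Kratsch~\cite{HK23} worked out what this extension
costs for four such problems. Their result consists of three theorems, and we
reprove all three. The first two give the algorithms. Vertices may carry
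polynomially bounded costs, and $\Oh^*$ suppresses polynomial factors.

\begin{thm}\label{thm:easy}
Given a tree decomposition of width at most $k$ for every prime quotient graph
of $G$, \ST can be solved in time $\Oh^*(3^k)$ and \CDS in time $\Oh^*(4^k)$.
The algorithms reject every no-instance and accept every yes-instance with
probability at least $1/2$.
\end{thm}

\begin{thm}\label{thm:five}
With the same input and the same error guarantee, \CVC and \FVS can be solved
in time $\Oh^*(5^k)$.
\end{thm}

For \FVS, the proof in~\cite{HK23} treats unit costs only. The bases in
Theorem~\ref{thm:easy} match the lower bounds for pathwidth in the full version
of~\cite{CyganNPPRW22}. The third theorem of~\cite{HK23} says that the base $5$
is optimal under SETH, even for the more restrictive parameter
\emph{twinclass-pathwidth}. Refutations of ETH, and hence of SETH, were
announced in 2026; see~\cite{LV26}. We make no use of them. Instead we prove
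the following stronger statement, which rests on the primal pathwidth SETH
(pw-SETH) of Lampis~\cite{Lampis25}. That hypothesis is still
open~\cite{LV26}.

\begin{thm}\label{thm:lb}
Suppose that for some $\eps>0$, \CVC or \FVS with unit costs can be solved in
time $\Oh^*((5-\eps)^k)$, given a path decomposition of width $k$ of the
twinclass quotient. Then for some $\delta>0$, \SAT can be solved in time
$\Oh^*((2-\delta)^h)$, given a path decomposition of width $h$ of the primal
graph. In particular, pw-SETH, CNF-SETH, and SETH all fail.
\end{thm}

The main saving on the algorithmic side concerns \FVS. An induced forest may
take a large independent set from a module that is a leaf of the forest it
induces in the quotient, and a whole forest from a module that is isolated
there. The algorithm of~\cite{HK23} therefore records degrees, and it needs fast
subset convolution to combine them. We record no degrees. We weight edges by
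$2$ and vertices by $1/2$, so that each independent cycle and each surplus
neighbor of an intended leaf contributes a factor $2$. All bad candidates then
vanish modulo two (Lemma~\ref{lem:identity}).

For the lower bounds, we encode information by words that are rearrangements of
one another. All words then have the same total cost, so the individual states
of a gadget need not be balanced. Moreover, a word that can only increase
coordinatewise cannot change at all, so the construction need not be repeated.
Table~\ref{tab:compare} lists the differences.

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l}
 & Hegerfeld and Kratsch~\cite{HK23} & here\\ \hline
tree decompositions & recurrences for each problem & Lemma~\ref{lem:eval}\\
series and parallel nodes & separate cases & no separate case\\
forests in the quotient & counters, promotion, convolution
  & Lemma~\ref{lem:identity}\\
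errors in the recursion & inherited isolation & union bound\\ \hline
lower bound constructions & two & one\\
path gadget vertices & $63$; $23$ plus triangle vertices & $12$; $8$\\
state changes & repetition and pigeonhole & cannot occur
\end{tabular}
\medskip
\caption{The ingredients of the original proofs and what replaces them.}
\label{tab:compare}
\end{table}

\subsubsection*{Related work.}
We know of no proof of these results other than the original one~\cite{HK23};
see also the thesis~\cite{Hegerfeld23}. The parameter goes back to Bodlaender
and Jansen~\cite{BJ00}. For clique-width, \CVC and \FVS both have base
$6$~\cite{HK23cw,BK25}, so those results give neither our upper nor our lower
bounds.

Several of our ingredients are borrowed, although we prove them where they are
used. From~\cite{HK23} come the descriptions of how optimum solutions meet
modules, including Lemma~\ref{lem:conn} and the substance of
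Lemma~\ref{lem:forest}, and the five states for \CVC.
Sections~\ref{sec:easy} and~\ref{sec:cvc} are thus a compression of known
arguments. Treating cut-and-count as a count of colorings
follows~\cite{GMNS22,BCHK23}. Canceling by higher powers of two appears
in~\cite{NPSW20,HK23}, and enforcing domination by subtraction appears
in~\cite{RBR09,HK20}. The lower bounds use the grid layout of Lokshtanov et
al.~\cite{LMS18} and, like Lampis~\cite{Lampis25}, pass through a constraint
problem. The root vertex, the triangle edges, selection by a complete
multipartite graph, and a pair of twins carrying five ordered states all occur
in~\cite{HK23}. Encodings of fixed weight are an old device, see
e.g.~\cite{CDL16}. Our contributions are the identity for induced forests and
the joint reduction with its small gadgets.

\subsubsection*{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:cc} fix notation and provide the common
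tools. Section~\ref{sec:easy} proves Theorem~\ref{thm:easy},
Sections~\ref{sec:cvc} and~\ref{sec:fvs} prove Theorem~\ref{thm:five}, and
Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}. A subroutine for independent
sets is in Appendix~\ref{sec:is}.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$. For a statement $P$, the value $[P]$ is $1$ if $P$
holds and $0$ otherwise. The number of components of a graph $H$ is $\cc(H)$.
Tree and path decompositions have their usual meaning.

\subsubsection*{Problems.}
An instance consists of an $n$-vertex graph $G=(V,E)$, positive integer costs
$\cost(v)\le n^{\Oh(1)}$, and a budget $\budget$. We ask for a \emph{solution}
$X\subseteq V$ with $\cost(X)\le\budget$. For \FVS, a solution is a set $X$ such
that $G-X$ is a forest. For \ST, \CDS, and \CVC, the graph $G[X]$ must be
connected, and $X$ must contain a given terminal set $K$, dominate $G$, or cover
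all edges, respectively.

\subsubsection*{Modular Decomposition.}
A set $M\subseteq V$ is a \emph{module} if each vertex outside $M$ is adjacent
to all or none of $M$. The \emph{modular decomposition}~\cite{Gallai67},
computable in linear time~\cite{TCHP08}, is a rooted tree of modules. Its root
is $V$, its leaves are the singletons, and each inner node $M$ is partitioned by
its at least two children. Contracting these children in $G[M]$ gives the
\emph{quotient graph} $H$ at $M$. We write $M_v$ for the child that corresponds
to $v\in V(H)$. Thus $M_u$ and $M_v$ are completely joined if $uv\in E(H)$, and
have no edge between them otherwise. Each quotient is edgeless, complete, or
\emph{prime}, where prime means that it has at least four vertices and no proper
module with two or more vertices. Modular-treewidth is the maximum of $2$ and
the treewidths of the prime quotients.

While a node with an edgeless or complete quotient has more than two children,
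we put two of them below a new node; their union is a module. Assuming $k\ge1$,
we then have a tree decomposition of width at most $k$ for \emph{every}
quotient. There are fewer than $n$ inner nodes.

The \emph{support} of $X\subseteq M$ is
$\{v\in V(H): X\cap M_v\ne\emptyset\}$. We write $\alpha(M)$ and $\varphi(M)$
for the maximum cost of an independent set and of an induced forest in $G[M]$.
Appendix~\ref{sec:is} computes all values $\alpha(M)$ in time $\Oh^*(2^k)$.

\subsubsection*{Twins.}
Vertices $u,v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. This
is an equivalence relation. Keeping one vertex of each class gives the
\emph{twinclass quotient}, whose pathwidth is the \emph{twinclass-pathwidth}. A
prime quotient is isomorphic to an induced subgraph of $G$ without twins, and so
to an induced subgraph of the twinclass quotient. Hence Theorem~\ref{thm:lb}
applies to modular-treewidth as well.

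\subsubsection*{Hypotheses.}
The \emph{primal graph} of a CNF formula joins variables that share a clause.
The pw-SETH states that for no $\delta>0$ can $3$-\SAT be solved in time
$\Oh^*((2-\delta)^h)$, given a path decomposition of width $h$ of the primal
graph. CNF-SETH excludes time $\Oh^*((2-\delta)^n)$ for \SAT on $n$ variables,
and SETH excludes a single $\delta>0$ that works for every fixed clause size.
The last sentence of Theorem~\ref{thm:lb} follows from the one before it, since
all variables can be put into one bag.

\section{Cut and Count via Spin Systems}\label{sec:cc}

\subsection{General Approach}

A \emph{spin system} on a graph $H$ consists of a finite set $\Sigma$ of
\emph{states}, a weight function $f_v$ on $\Sigma$ for each vertex $v$, and a
symmetric weight function $g$ on $\Sigma\times\Sigma$. The weights lie in a
commutative ring. The \emph{partition function} is
\[
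 Z=\sum_{\sigma\colon V(H)\to\Sigma}\ \prod_{v\in V(H)}f_v(\sigma(v))
   \prod_{uv\in E(H)}g(\sigma(u),\sigma(v)).
\]
The following standard procedure, see e.g.~\cite{Dechter99}, is our only
algorithm on tree decompositions.

\begin{lem}\label{lem:eval}
Given a tree decomposition of $H$ of width at most $k$, one can compute $Z$ with
$\Oh^*(|\Sigma|^{k+1})$ ring operations.
\end{lem}

\begin{proof}
Root the decomposition, and assign the factor of each vertex and each edge to
one bag containing it. For a bag $\bag$ and $\sigma\colon\bag\to\Sigma$, let
$Z_\bag(\sigma)$ be the product of the factors assigned to $\bag$ and its
descendants, summed over all extensions of $\sigma$ to the vertices of the
descendants. The subtrees of different children share no vertex outside $\bag$.
So $Z_\bag(\sigma)$ is the product of the factors assigned to $\bag$ and, for
each child $\bag'$, the sum of $Z_{\bag'}(\sigma')$ over all $\sigma'$ that
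agree with $\sigma$ on $\bag\cap\bag'$. One pass over the table of $\bag'$
yields all these sums. Summing the table of the root gives $Z$. \qed
\end{proof}

Our weights are polynomials in one indeterminate $\xi$. They have polynomial
degree and at most two terms, with coefficients in $\{\pm\frac12,\pm1,2\}$. All
intermediate values therefore have polynomial bit length, and for fixed $\Sigma$
the running time is $\Oh^*(|\Sigma|^k)$.

Consider an inner node $M$ with quotient $H$. For every $v\in V(H)$ we will
name at most three subsets of $M_v$, the \emph{items} of $v$. Differently named
items count as different even if they coincide as sets, and the algorithm needs
only their costs. A \emph{selection} $J$ is a set of items with at most one item
for each $v$. Its \emph{support} $S(J)$ consists of those $v$ that have an item
in $J$. It \emph{realizes} the union of its items, and its cost is the cost of
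that union.

For each item $i$, draw $\omega(i)\in[6n^2]$ uniformly and independently. Let
$N=18n^3+1$. The \emph{monomial} of $i$ is $\xi^{N\cost(i)+\omega(i)}$, and
$\xi^J$ denotes the product of the monomials of the items in $J$. An integer
polynomial \emph{reports} the value $\lfloor e/N\rfloor$ whenever its
coefficient of $\xi^e$ is odd.

\begin{lem}\label{lem:report}
Let $\family$ be a family of selections, and let
$P\equiv\sum_{J\in\family}\xi^J \pmod 2$. Every value reported by $P$ is the
cost of a member of $\family$. The cost of any fixed member is reported with
probability at least $1-1/(2n)$.
\end{lem}

\begin{proof}
The first claim holds because $\omega(J)<N$ for all $J$. The isolation
lemma~\cite{MVV87} states that under independent uniform weights from $[R]$, a
nonempty family of subsets of a set $U$ has a unique member of minimum weight
with probability at least $1-|U|/R$. Apply it, with $|U|\le3n$ and $R=6n^2$, to
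the members of $\family$ that have the given cost. A unique lightest one yields
an odd coefficient. \qed
\end{proof}

\subsection{Connected Solutions}

In this subsection the problem is \ST, \CDS, or \CVC. A set $X$ \emph{splits} at
an inner node $M$ if $X\subseteq M$ and $X$ meets at least two children of $M$.

\begin{lem}\label{lem:conn}
If $X$ splits at $M$ and has support $S$, then $G[X]$ is connected if and only
if $H[S]$ is connected.
\end{lem}

\begin{proof}
Paths in $G[X]$ project to walks in $H[S]$. Conversely, let $H[S]$ be connected,
and pick one vertex from $X\cap M_v$ for each $v\in S$. The picked vertices
induce a copy of $H[S]$. Each $v\in S$ has a neighbor in $S$, so every vertex of
$X$ is adjacent to a picked vertex. \qed
\end{proof}

Call an inner node $M$ \emph{eligible} if it contains all terminals, dominates
$G$, or contains both ends of every edge, according to the problem. A nonempty
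subset of an eligible node $M$ is a solution for $G$ if and only if it is one
for $G[M]$. For domination this uses that $M$ is a module.

\begin{lem}\label{lem:scheme}
Suppose that for every eligible node $M$ we can construct, in polynomial time,
the costs of some nonempty items and a spin system with a fixed state set
$\Sigma$ such that
\begin{equation}\label{eq:cc}
 Z=\sum_{J\in\rsols}2^{\cc(H[S(J)])}\,\xi^J .
\end{equation}
Here $\rsols$ is a polynomial-time recognizable family of selections such that
\begin{enumerate}
\item[(a)] every $J\in\rsols$ with $|S(J)|\ge2$ and $H[S(J)]$ connected realizes
a solution;
\item[(b)] for every solution $X$ that splits at $M$, some $J\in\rsols$ has the
same support as $X$ and costs at most $\cost(X)$.
\end{enumerate}
Then the problem can be solved in time $\Oh^*(|\Sigma|^k)$ with the error
guarantee of Theorem~\ref{thm:easy}.
\end{lem}

\begin{proof}
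First test directly whether the empty set or a node of the decomposition is a
solution within the budget. Any other solution $X$ splits at the lowest node $M$
containing it, and $M$ is eligible. This is clear for the first two problems.
For \CVC, every edge has an end in $X\subseteq M$. An end outside $M$ would be
adjacent to all of $M\setminus X\ne\emptyset$, leaving an edge uncovered.

For each eligible $M$, compute $Z$ by Lemma~\ref{lem:eval}, subtract the
$\Oh(n)$ terms of~\eqref{eq:cc} with $|S(J)|\le1$, and divide by two. Modulo
two, the result is the sum of $\xi^J$ over the selections described in~(a).
Accept if it reports a value of at most $\budget$. By~(a) and
Lemma~\ref{lem:report}, acceptance is always correct. By~(b) and
Lemmas~\ref{lem:conn} and~\ref{lem:report}, a solution within the budget that
splits at $M$ causes acceptance with probability at least $1/2$. \qed
\end{proof}

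In all three applications, the connectivity required in~(a) follows from
Lemma~\ref{lem:conn}. The factor $2^{\cc(H[S])}$ in~\eqref{eq:cc} is the number
of ways to assign a side, left or right, to the vertices of $S$ so that adjacent
vertices agree.

\section{Steiner Tree and Connected Dominating Set}\label{sec:easy}

\subsection{Steiner Tree}

Each $v$ has one item, with monomial $x_v$. It is $K\cap M_v$ if this set is
nonempty, and a cheapest vertex of $M_v$ otherwise. Let $\rsols$ consist of the
selections whose support contains that of $K$. These realize supersets of $K$,
which gives~(a). A solution that meets $M_v$ pays at least the cost of the item
there, which gives~(b). Take $\Sigma=\{\st0,\st L,\st R\}$ and
\[
 f_v(\st0)=[K\cap M_v=\emptyset],\qquad f_v(\st L)=f_v(\st R)=x_v .
\]
Let $g$ be $0$ on the pair $\{\st L,\st R\}$ and $1$ elsewhere.
Then~\eqref{eq:cc} holds, and Lemma~\ref{lem:scheme} gives time $\Oh^*(3^k)$.

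\subsection{Connected Dominating Set}

The item of $v$ is a cheapest vertex of $M_v$, with monomial $x_v$. Let $\rsols$
consist of the selections whose support dominates $H$. If such a support $S$ is
connected and $|S|\ge2$, then every vertex of $H$ has a neighbor in $S$. The
realized set thus dominates $M$, which gives~(a). The support of a dominating
set dominates $H$, which gives~(b). Take $\Sigma=\{\st0,\ast,\st L,\st R\}$ and
\[
 f_v(\st0)=1,\qquad f_v(\ast)=-1,\qquad f_v(\st L)=f_v(\st R)=x_v .
\]
Let $g$ be $0$ on the pairs $\{\st L,\st R\}$, $\{\st L,\ast\}$,
$\{\st R,\ast\}$ and $1$ elsewhere. Fix the set $S$ of vertices with state
$\st L$ or $\st R$, together with their states. Each other vertex independently
contributes $1$ if it has a neighbor in $S$, and $1-1=0$ if it has none.
Hence~\eqref{eq:cc} holds, and Lemma~\ref{lem:scheme} gives time $\Oh^*(4^k)$.
This proves Theorem~\ref{thm:easy}.

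\section{Connected Vertex Cover Algorithm}\label{sec:cvc}

Each $v$ has two items. The \emph{thin} item, with monomial $x_v$, is a cheapest
nonempty vertex cover of $G[M_v]$. It costs $\cost(M_v)-\alpha(M_v)$ if $G[M_v]$
has an edge, and $\min_{u\in M_v}\cost(u)$ otherwise. The \emph{full} item, with
monomial $y_v$, is $M_v$.

A selection belongs to $\rsols$ if it has an item for every $v$ such that
$G[M_v]$ has an edge, and a full item for at least one end of every edge of $H$.
Such a selection realizes a vertex cover of $G[M]$, which gives~(a). For~(b),
take the full item when $M_v\subseteq X$, and the thin item for the rest of the
support of $X$. This does not increase the cost. The selection lies in $\rsols$,
because a vertex cover contains one of any two adjacent children completely.

Take $\Sigma=\{\st0,\st1_L,\st1_R,\st A_L,\st A_R\}$ and
\begin{gather*}
 f_v(\st0)=[G[M_v]\text{ has no edge}],\\
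 f_v(\st1_L)=f_v(\st1_R)=x_v,\qquad f_v(\st A_L)=f_v(\st A_R)=y_v .
\end{gather*}
Let $g$ be $1$ if at least one of the two states is $\st A_L$ or $\st A_R$ and
they do not have opposite subscripts, and $0$ otherwise. Then~\eqref{eq:cc}
holds, and Lemma~\ref{lem:scheme} proves the first half of
Theorem~\ref{thm:five}.

\section{Feedback Vertex Set Algorithm}\label{sec:fvs}

A cheapest feedback vertex set costs $\cost(V)-\varphi(V)$, so it suffices to
compute $\varphi$ bottom-up. Fix an inner node $M$ with quotient $H$. Each
$v\in V(H)$ has three items:
\begin{itemize}
\item a vertex of $M_v$ of maximum cost, with monomial $x_v$;
\item an independent set of $G[M_v]$ of cost $\alpha(M_v)$, with monomial $y_v$;
\item an induced forest of $G[M_v]$ supplied by the recursion, with monomial
$z_v$.
\end{itemize}
We write a selection as $(A,B,C)$, listing the vertices that use the first,
second, and third item.

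\subsection{Structure of Induced Forests}

\begin{dfn}
A selection $(A,B,C)$ with support $S$ is \emph{admissible} if
\begin{itemize}
\item $H[A]$ is a forest,
\item every vertex of $B$ has exactly one neighbor in $S$, and it lies in $A$,
\item no vertex of $C$ has a neighbor in $S$.
\end{itemize}
\end{dfn}

\begin{lem}\label{lem:forest}
Every admissible selection realizes an induced forest. If the third item of
every $v$ costs $\varphi(M_v)$, then some admissible selection costs
$\varphi(M)$.
\end{lem}

\begin{proof}
The realized set induces a copy of $H[A]$, with leaves attached for $B$ and
separate forests added for $C$. This is a forest.

Let $X\subseteq M$ induce a forest of cost $\varphi(M)$, and let $S$ be its
support. Let $C$ consist of the isolated vertices of $H[S]$. Let $B$ consist of
the other $v\in S$ with $|X\cap M_v|\ge2$, and let $A$ be the rest of $S$. The
graph $H[A]$ is isomorphic to a subgraph of $G[X]$, so it is a forest.

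Consider $v\in B$. Since $G[X]$ has no $4$-cycle and $v\notin C$, exactly one
vertex of $X\setminus M_v$ is adjacent to $M_v$. So $v$ has exactly one neighbor
$u$ in $S$, and $|X\cap M_u|=1$, which means $u\in A$. Since $G[X]$ has no
triangle, $X\cap M_v$ is independent. Thus $(A,B,C)$ is admissible, and for each
$v\in S$ its item costs at least $\cost(X\cap M_v)$. \qed
\end{proof}

\subsection{Counting Admissible Selections}

We use the following spin system on $\Sigma=\{\st0,\st L,\st R,\st I,\st F\}$:
\[
\begin{array}{c|c}
 & f_v\\ \hline
 \st0 & 1\\ \st L & x_v/2\\ \st R & x_v/2\\ \st I & y_v/2\\
 \st F & \ z_v-y_v/2
\end{array}
\qquad\qquad
\begin{array}{c|ccccc}
 g & \ \st0\ & \ \st L\ & \ \st R\ & \ \st I\ & \ \st F\ \\ \hline
 \st0  & 1&1&1&1&1\\
 \st L & 1&2&0&2&0\\
 \st R & 1&0&2&2&0\\
 \st I & 1&2&2&0&0\\
 \st F & 1&0&0&0&0
\end{array}
\]

\begin{lem}\label{lem:identity}
The polynomial $Z$ has integer coefficients, and
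\[
 Z\equiv\sum_{J\text{ admissible}}\xi^J \pmod 2 .
\]
\end{lem}

\begin{proof}
Group the assignments $\sigma$ by the set $S$ of vertices with a state other
than $\st0$ and the set $A\subseteq S$ of vertices with state $\st L$ or
$\st R$. A group contributes nothing unless $S\setminus A$ is independent, so
assume that it is. For $v\in S\setminus A$, let $\deg_A(v)$ be its number of
neighbors in $A$. Put $v$ into $B$ if $\deg_A(v)\ge1$, and into $C$ otherwise.
The sum over the group factors as follows.
\begin{itemize}
\item The states on $A$ must be constant on the components of $H[A]$. So the
vertices and edges of $H[A]$ contribute
$2^{\cc(H[A])}\,2^{|E(H[A])|}\prod_{v\in A}(x_v/2)$.
\item A vertex $v\in B$ must have state $\st I$. Together with its edges it
contributes $2^{\deg_A(v)}y_v/2$, whatever the sides of its neighbors are.
\item A vertex $v\in C$ may have state $\st I$ or $\st F$. It contributes
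$y_v/2+(z_v-y_v/2)=z_v$.
\end{itemize}
The total is $2^\gamma\xi^J$, where $J=(A,B,C)$ and
\[
 \gamma=\bigl(|E(H[A])|-|A|+\cc(H[A])\bigr)+\sum_{v\in B}(\deg_A(v)-1).
\]
All summands of $\gamma$ are nonnegative, and the first is zero exactly when
$H[A]$ is a forest. Hence $\gamma=0$ if and only if $J$ is admissible. Every
admissible selection arises from exactly one pair $(S,A)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:five}, second half]
We compute a value $\tilde\varphi(M)$ for every node, starting from
$\tilde\varphi(\{v\})=\cost(v)$. At an inner node $M$, give the third item of
$v$ the cost $\tilde\varphi(M_v)$, draw fresh random weights, and compute $Z$ in
time $\Oh^*(5^k)$. Let $\tilde\varphi(M)$ be the largest value that $Z$ reports.
There is one, as the constant term of $Z$ is $1$. Accept if
$\cost(V)-\tilde\varphi(V)\le\budget$.

By induction and Lemmas~\ref{lem:report}, \ref{lem:forest},
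and~\ref{lem:identity}, the value $\tilde\varphi(M)$ is always the cost of some
induced forest of $G[M]$. So the third items exist, and acceptance is always
correct. By the same lemmas, if $\tilde\varphi=\varphi$ on all children of $M$,
then $\tilde\varphi(M)=\varphi(M)$ with probability at least $1-1/(2n)$. Each of
the fewer than $n$ inner nodes is therefore the first to receive a wrong value
with probability at most $1/(2n)$. Hence $\tilde\varphi(V)=\varphi(V)$ with
probability at least $1/2$. \qed
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We prove Theorem~\ref{thm:lb} for both problems at once, abbreviating them as
CVC and FVS. Given a solution $X$, we say that the vertices outside $X$
\emph{survive}. The graph has a \emph{root} $r$, which will belong to $X$ for
CVC and survive for FVS.

\subsection{Path Gadget Construction and Analysis}

\paragraph{Path gadget.}
A path gadget consists of two nonadjacent twins $u_1,u_2$ and two disjoint
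copies of the following \emph{port}.
\begin{itemize}
\item For CVC, the port is a path $b_1a_1b_2a_2b_3$. Each $a_i$ is adjacent to
both twins, and each $b_i$ is adjacent to $r$. The vertices $b_i$ are called
\emph{controlled}.
\item For FVS, the port has vertices $a_1,a_2,a_3$, each adjacent to both twins.
We add the edges $a_2a_3$ and $a_3r$. All three vertices are \emph{controlled}.
\end{itemize}
Only controlled vertices of the gadget will receive further neighbors.

\paragraph{States.}
For each \emph{state} $s\in\{-2,\dots,2\}$, Table~\ref{tab:states} gives a set
$T_s$ of port vertices and a number $d_s=d_{-s}$ of twins that are meant to
survive. A port \emph{obeys} $s$ if all its surviving controlled vertices lie in
$T_s$. The \emph{score} of a port is its number of survivors plus half the
number of surviving twins of its gadget. The \emph{quota} of $s$ is
$q_s=|T_s|+d_s/2$.

\begin{table}[t]
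\centering\small
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|ccccc|ccccc}
 & \multicolumn{5}{c|}{CVC} & \multicolumn{5}{c}{FVS}\\
$s$ & $-2$&$-1$&$0$&$1$&$2$ & $-2$&$-1$&$0$&$1$&$2$\\ \hline
$T_s$ & $b_1a_2$&$b_1b_2$&$b_1b_3$&$b_1b_2b_3$&$a_1a_2$
      & $\emptyset$&$a_1a_2$&$a_1a_2a_3$&$a_1a_3$&$a_1$\\
$d_s$ & 0&1&2&1&0 & 2&1&0&1&2\\
$q_s$ & 2&2.5&3&3.5&2 & 1&2.5&3&2.5&2\\ \hline
$d=0$ & \textbf{2}&2&2&3&\textbf{2} & 0&2&\textbf{3}&2&1\\
$d=1$ & 1.5&\textbf{2.5}&2.5&\textbf{3.5}&0.5
      & 0.5&\textbf{2.5}&2.5&\textbf{2.5}&1.5\\
$d=2$ & \textbf{2}&2&\textbf{3}&3&1 & \textbf{1}&2&2&2&\textbf{2}
\end{tabular}
\medskip
\caption{Top: the five states. Bottom: upper bounds on the score of a port that
obeys $s$ when $d$ twins survive. Bounds equal to the quota are bold.}
\label{tab:states}
\end{table}

\begin{lem}\label{lem:exists}
Let the survivors of a path gadget be $T_s$ in one port, $T_{-s}$ in the other,
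and $d_s$ twins. For CVC, they are independent, and the remaining vertices of
the gadget induce a connected graph together with $r$. For FVS, the survivors
induce a forest together with $r$.
\end{lem}

\begin{proof}
For CVC, each $T_s$ is independent and contains an $a_i$ only if no twin
survives. Every $b_i$ is adjacent to $r$. If $s=0$, then the $a_i$ reach $r$
through $b_2$. Otherwise some twin does not survive, and each such twin is
adjacent to all $a_i$. It reaches $r$ through the port with the negative state,
along $a_2b_3r$ for state $-1$ and along $a_1b_2r$ for state $-2$.

For FVS and $s=0$, the edges form two paths $a_2a_3r$. For $s=\pm1$, we get a
star centered at a twin, with one leaf adjacent to $r$. For $s=\pm2$, the edges
form one path $u_1a_1u_2$. \qed
\end{proof}

\begin{lem}\label{lem:score}
Let $X$ be a solution, with $r\in X$ in the case of CVC.
\begin{enumerate}
\item A port that obeys $s$ has score at most $q_s$.
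\item Suppose that the ports of a gadget obey $s$ and $s'$ and have scores $q_s$
and $q_{s'}$, and that $r\notin X$ in the case of FVS. Then $s+s'\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d$ twins survive. For the first claim we verify the lower part of
Table~\ref{tab:states}. For CVC, the survivors are independent, and
$\{b_1,b_2,b_3\}$ is the only independent set of more than two port vertices.
This gives the row $d=0$. If $d\ge1$, then $a_1,a_2\in X$, so only vertices of
$T_s\cap\{b_1,b_2,b_3\}$ survive in the port. If $d=2$, then moreover $b_1$ or
$b_2$ is in $X$, because $a_1$ needs a neighbor in $X$. For FVS, at most
$\min(|T_s|,3-d)$ port vertices survive. Indeed, one twin forms a triangle with
$a_2,a_3$, and two twins form a $4$-cycle with any two port vertices.

For the second claim we may assume $s>0$. In column $s$ the only bold entry is
in row $d=d_s$, and that row is bold only in columns $\pm s$. So it remains to
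exclude $s'=s$. In that case exactly $T_s$ survives in each port, and we obtain
a contradiction.
\begin{itemize}
\item CVC, $s=1$: all $b_i$ survive, so the $a_i$ cannot reach $r$ in $G[X]$.
\item CVC, $s=2$: all $a_i$ survive, so the twins are isolated in $G[X]$.
\item FVS, $s=1$: the surviving twin, $r$, and both copies of $a_3$ form a
cycle.
\item FVS, $s=2$: the twins and both copies of $a_1$ form a cycle. \qed
\end{itemize}
\end{proof}

\subsection{Complete Construction}

\paragraph{Setup.}
We may assume $\eps<4$. Classify the words in $\{-2,\dots,2\}^p$ by how often
each letter occurs. Let $W$ be a largest class, and let
$\beta=\lfloor\log_2|W|\rfloor$. As $|W|\ge5^p/(p+1)^4$, we can fix a constant
$p$ with
\begin{equation}\label{eq:p}
 2^\beta>(5-\eps)^p .
\end{equation}

Let $\psi$ be a CNF formula with a path decomposition of width $h$ of its primal
graph, and put $t=\lceil(h+1)/\beta\rceil$. Partition the variables into $t$
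groups so that each bag has at most $\beta$ variables from each group. This can
be done greedily in order of first appearance, since no bag has more than
$t\beta$ variables. The variables of a clause form a clique and so lie in a
common bag. Number the clauses $C_1,\dots,C_m$ so that such bags
$\bag_1,\dots,\bag_m$ appear in this order, with repetitions allowed.

\paragraph{Tiles.}
Consider the grid graph with nodes $(i,\ell)$, for rows $i\in[t]$ and columns
$\ell\in[m]$. A \emph{tile} of node $(i,\ell)$ is a labeling of its incident
edges that arises as follows. Choose a truth assignment $\tau$ for the variables
of group $i$ in $\bag_\ell$, and bits $y,y'$ with
\[
 y'=y\vee[\tau\text{ makes a literal of }C_\ell\text{ true}],
\]
where $y=0$ if $i=1$, and $y'=1$ if $i=t$. As far as these edges exist, label
the edges to $(i-1,\ell)$ and $(i+1,\ell)$ by $y$ and $y'$, and the edge to
$(i,\ell\pm1)$ by the restriction of $\tau$ to $\bag_{\ell\pm1}$.

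A \emph{tiling} chooses a tile for every node so that each edge gets the same
label from both ends. The rows then force consistent truth values, as each
variable lies in an interval of the bags. Column $\ell$ forces $C_\ell$ to be
satisfied. Conversely, a satisfying assignment determines a tiling. So a tiling
exists if and only if $\psi$ is satisfiable. We assume that every node has a
tile, as we can otherwise answer no. Each edge has at most $2^\beta$ possible
labels, and we rename them injectively by words of $W$.

\paragraph{The graph.}
Order the grid nodes column by column, and by row within a column. Create the
root $r$, and create $p$ path gadgets for each grid edge. Each gadget gives one
of its ports to each end of the edge. A tile that labels the edge by $w\in W$
\emph{prescribes} a state for its node's port in the $j$-th gadget: $w_j$ if the
node is the earlier end, and $-w_j$ if it is the later end.

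For each node $\nu$ and each of its tiles $\theta$, create an independent set
$Q_{\nu,\theta}$ of $25p$ \emph{selector} vertices, all adjacent to $r$. Join
each of them by \emph{conflict edges} to
\begin{itemize}
\item all selector vertices of the other tiles of $\nu$, and
\item in each port of $\nu$, all controlled vertices outside $T_s$, where $s$ is
the state that $\theta$ prescribes for this port.
\end{itemize}
Let $V_0$ be the set of vertices created so far. To complete $G$ for CVC, attach
a leaf $r'$ to $r$. To complete $G$ for FVS, add for each conflict edge a new
vertex, its \emph{tip}, adjacent to both ends.

\paragraph{Budget.}
The \emph{quota} of a node is $25p$ plus the quotas of the states that one of
its tiles prescribes. It does not depend on the tile, because the words of $W$
are rearrangements of each other. Let $q$ be the sum of the quotas of all nodes;
it is an integer since $d_s=d_{-s}$. Set $\budget=|V_0|-q$ for CVC, and
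$\budget=|V_0|-q-1$ for FVS.

The \emph{score} of a node is its number of surviving selector vertices plus the
scores of its ports. The scores of all nodes add up to the number of survivors
in $V_0\setminus\{r\}$.

\begin{lem}\label{lem:complete}
If $\psi$ is satisfiable, then $G$ has a solution of size $\budget$.
\end{lem}

\begin{proof}
Take a tiling. It prescribes opposite states for the two ports of each gadget.
Let the survivors be the corresponding vertices from Lemma~\ref{lem:exists}, the
selector vertices of the chosen tiles, all vertices outside $V_0$, and, for FVS,
the root. Every node scores its quota, so the set $X$ of all other vertices has
size $\budget$. No conflict edge has two surviving ends.

For CVC, every other edge is incident to $r\in X$ or lies in a gadget, and all
selector vertices are adjacent to $r$. So $X$ is a connected vertex cover by
Lemma~\ref{lem:exists}. For FVS, each tip has degree at most one in $G-X$. After
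removing the tips, the surviving selector vertices are leaves at $r$. What
remains are the forests of Lemma~\ref{lem:exists}, glued at the single vertex
$r$. Hence $G-X$ is a forest. \qed
\end{proof}

\begin{lem}\label{lem:sound}
If $G$ has a solution $X$ with $|X|\le\budget$, then $\psi$ is satisfiable.
\end{lem}

\begin{proof}
For CVC we have $r\in X$. Otherwise $X$ would contain $r'$ and all selector
vertices, and $r'$ would be isolated in $G[X]$. So we may remove $r'$ from $X$.
For FVS we may replace each tip in $X$ by an end of its conflict edge. In both
cases we now have $X\subseteq V_0$, and $X$ meets every conflict edge.

Consider a node $\nu$. It has at most $4p$ ports, each of score at most $6$. If
none of its selector vertices survives, then its score is at most $24p$, which
is below its quota. Otherwise, the conflict edges force all its surviving
selector vertices into a single set $Q_{\nu,\theta}$, and they force each port
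to obey the state prescribed by $\theta$. By Lemma~\ref{lem:score}, the score of
$\nu$ is then at most its quota.

So at most $q$ vertices of $V_0\setminus\{r\}$ survive. The budget forces
equality and, for FVS, also $r\notin X$. Thus every node selects a tile, and
every port scores the quota of its prescribed state. Let a grid edge be labeled
$w$ by the tile of its earlier end, and $w'$ by the tile of its later end.
Lemma~\ref{lem:score} gives $w_j-w'_j\le0$ for all $j\in[p]$. The words $w$ and
$w'$ have the same sum, so $w=w'$. Hence the selected tiles form a tiling. \qed
\end{proof}

\begin{lem}\label{lem:width}
The graph $G$ and a path decomposition of its twinclass quotient of width
$tp+\Oh(1)$ can be constructed in polynomial time.
\end{lem}

\begin{proof}
A node has at most $|W|^4$ tiles, so its ports, selector vertices, and tips are
$\Oh(1)$ vertices in total. In each gadget, $u_1$ and $u_2$ are twins in $G$.
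The twinclass quotient is therefore isomorphic to an induced subgraph of the
graph obtained by deleting every $u_2$, and it suffices to decompose that graph.

Use one bag for each node $\nu$, in the chosen order. It contains $r$, the leaf
$r'$ if present, and the ports, selector vertices, and tips of $\nu$. It also
contains the $p$ vertices $u_1$ of every grid edge $\nu'\nu''$ with
$\nu'\le\nu\le\nu''$. This is a path decomposition. At most $t+1$ of these grid
edges lie in rows and at most two lie in columns, which gives the width. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lb}]
Run the assumed algorithm on $(G,\budget)$ with the decomposition from
Lemma~\ref{lem:width}. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, this
decides $\psi$. Since $t\le h/\beta+1$, the running time is
\[
 \Oh^*\bigl((5-\eps)^{tp}\bigr)
 =\Oh^*\Bigl(\bigl((5-\eps)^{p/\beta}\bigr)^{h}\Bigr),
\]
and $(5-\eps)^{p/\beta}<2$ by~\eqref{eq:p}. \qed
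\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ00}
Bodlaender, H.L., Jansen, K.: On the complexity of the maximum cut problem.
Nordic J. Comput. \textbf{7}(1), 14--31 (2000)

\bibitem{BCHK23}
Bojikian, N., Chekan, V., Hegerfeld, F., Kratsch, S.: Tight bounds for
connectivity problems parameterized by cutwidth. In: STACS 2023.
arXiv:2212.12385

\bibitem{BK25}
Bojikian, N., Kratsch, S.: Tight bounds for feedback vertex set parameterized by
clique-width. arXiv:2512.01900 (2025)

\bibitem{CDL16}
Cygan, M., Dell, H., Lokshtanov, D., Marx, D., Nederlof, J., Okamoto, Y.,
Paturi, R., Saurabh, S., Wahlstr\"om, M.: On problems as hard as CNF-SAT.
ACM Trans. Algorithms \textbf{12}(3), 41:1--41:24 (2016)

\bibitem{CyganNPPRW22}
Cygan, M., Nederlof, J., Pilipczuk, M., Pilipczuk, M., van Rooij, J.M.M.,
Wojtaszczyk, J.O.: Solving connectivity problems parameterized by treewidth in
single exponential time. ACM Trans. Algorithms \textbf{18}(2), 17:1--17:31
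(2022). Full version: arXiv:1103.0534

\bibitem{Dechter99}
Dechter, R.: Bucket elimination: A unifying framework for reasoning.
Artif. Intell. \textbf{113}, 41--85 (1999)

\bibitem{Gallai67}
Gallai, T.: Transitiv orientierbare Graphen.
Acta Math. Acad. Sci. Hungar. \textbf{18}, 25--66 (1967)

\bibitem{GMNS22}
Groenland, C., Mannens, I., Nederlof, J., Szil\'agyi, K.: Tight bounds for
counting colorings and connected edge sets parameterized by cutwidth.
In: STACS 2022

\bibitem{Hegerfeld23}
Hegerfeld, F.: Fine-Grained Parameterized Algorithms on Width Parameters and
Beyond. Dissertation, Humboldt-Universit\"at zu Berlin (2023)

\bibitem{HK20}
Hegerfeld, F., Kratsch, S.: Solving connectivity problems parameterized by
treedepth in single-exponential time and polynomial space. In: STACS 2020

\bibitem{HK23cw}
Hegerfeld, F., Kratsch, S.: Tight algorithms for connectivity problems
parameterized by clique-width. In: ESA 2023. arXiv:2302.03627

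\bibitem{HK23}
Hegerfeld, F., Kratsch, S.: Tight algorithms for connectivity problems
parameterized by modular-treewidth. In: WG 2023. arXiv:2302.14128

\bibitem{Lampis25}
Lampis, M.: The primal pathwidth SETH. In: SODA 2025. arXiv:2403.07239

\bibitem{LV26}
Lampis, M., Vasilakis, M.: The primal pathwidth ETH. arXiv:2612.30809 (2026)

\bibitem{LMS18}
Lokshtanov, D., Marx, D., Saurabh, S.: Known algorithms on graphs of bounded
treewidth are probably optimal. ACM Trans. Algorithms \textbf{14}(2),
13:1--13:30 (2018)

\bibitem{MVV87}
Mulmuley, K., Vazirani, U.V., Vazirani, V.V.: Matching is as easy as matrix
inversion. Combinatorica \textbf{7}(1), 105--113 (1987)

\bibitem{NPSW20}
Nederlof, J., Pilipczuk, M., Swennenhuis, C.M.F., W\k{e}grzycki, K.: Hamiltonian
cycle parameterized by treedepth in single exponential time and polynomial
space. In: WG 2020

\bibitem{RBR09}
van Rooij, J.M.M., Bodlaender, H.L., Rossmanith, P.: Dynamic programming on tree
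decompositions using generalised fast subset convolution. In: ESA 2009

\bibitem{TCHP08}
Tedder, M., Corneil, D.G., Habib, M., Paul, C.: Simpler linear-time modular
decomposition via recursive factorizing permutations. In: ICALP 2008

\end{thebibliography}

\appendix

\section{Independent Sets in All Modules}\label{sec:is}

We have $\alpha(\{v\})=\cost(v)$. At an inner node $M$, a set is independent
exactly when its support is independent in $H$ and its part in each child is
independent. So $\alpha(M)$ is the maximum of $\sum_{v\in S}\alpha(M_v)$ over
the independent sets $S$ of $H$. This is the degree of $Z$ for the spin system
with $\Sigma=\{0,1\}$, $f_v(0)=1$, $f_v(1)=\xi^{\alpha(M_v)}$, and
$g(s,s')=1-ss'$. Lemma~\ref{lem:eval} therefore yields all values $\alpha(M)$
bottom-up, deterministically, in time $\Oh^*(2^k)$.

\end{document}
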